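\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{smooth}}
\newtheorem*{thmC}{Theorem \ref{dolbeault}/Theorem \ref{froelicher}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ka}{\mathcal A}
\newcommand{\ko}{\mathcal O}
\newcommand{\kz}{\mathcal Z}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
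\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\title[Deformations of complex parallelisable manifolds]{The Kuranishi space of an arbitrary compact complex parallelisable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Kuranishi space, including its non-reduced structure, and all small deformations of every compact complex manifold with trivial holomorphic tangent bundle. If the associated Lie group is neither nilpotent nor perfect, then the deformations are obstructed as soon as $h^{0,1}\geq 2$, whereas those that remain parallelisable are never obstructed. We also compute the Dolbeault cohomology of all these manifolds and show that their Fr\"olicher spectral sequence degenerates at the second page.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Wang \cite{Wan54}, a compact connected complex manifold with trivial holomorphic tangent bundle is a quotient $X=\Gamma\backslash G$ of a simply connected complex Lie group by a cocompact lattice. Such a manifold is K\"ahler only if it is a torus. Thus the Tian--Todorov theorem does not apply, although the canonical bundle is trivial, and the base $\Kur(X)$ of the versal deformation can be singular. The purpose of this paper is to determine $\Kur(X)$ for all $G$ and all $\Gamma$.

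This problem has been studied for one class of groups at a time. Tori were treated by Kodaira and Spencer \cite{KS58}, and Raghunathan \cite{Rag66} proved rigidity for semisimple groups without a factor $\SL_2(\IC)$. Nakamura \cite{Nak75} computed the deformations in the solvable three-dimensional case and found that they depend on the lattice and can be obstructed. For $G=\SL_2(\IC)$, Ghys \cite{Ghy95} identified $\Kur(X)$ with the germ of $\Hom(\Gamma,G)$ at the trivial representation; see also \cite{Jam21}.

For nilpotent $G$, Rollenske \cite{Rol11} showed that $\Kur(X)$ has polynomial equations and is rarely smooth. Paulsen, Rollenske and Wehler \cite{PRW24} then characterised the smooth cases by means of Lie algebra homomorphisms $\bar\fg\to\fg$. For solvable $G$, Kasuya \cite{Kas14,Kas17} constructed finite-dimensional models of the Dolbeault algebra and applied them to deformations. For arbitrary $G$, Winkelmann \cite{Win98} computed the first order deformations and decided when $X$ is rigid. To our knowledge the obstructions have not been determined in this generality.

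The method used for nilmanifolds rests on the fact that left-invariant forms compute Dolbeault cohomology \cite{Sak76,HST26}. This fails for general $G$, where the cohomology involves automorphic forms on the Levi factor and $G$ acts non-trivially on it.

Our answer needs two pieces of data. The first is the image $\Delta$ of $\Gamma$ in the semisimple quotient of $G$. The second is a finite-dimensional nilpotent Lie algebra $\fl$ on which $G$ acts diagonally. It is constructed in Section \ref{setup} from the radical of $\fg$, by retaining only those weights on which $\Gamma$ has real eigenvalues.

\begin{thmA}
Let $X=\Gamma\backslash G$ be any compact complex parallelisable manifold. Then $\Kur(X)$ is isomorphic to the germ at $(1,0)$ of the complex space of pairs $(\rho,T)$, where $\rho\colon\Delta\to G$ is a homomorphism and $T\colon\fl\to\fg$ is a linear map which is fixed by $\rho(\Delta)$ and satisfies
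\[ [Tx,Ty]=T\bigl([x,y]+Tx\cdot y-Ty\cdot x\bigr)\qquad(x,y\in\fl).\]
\end{thmA}

The complex structure belonging to $(\rho,T)$ is given by a closed formula. For nilpotent $G$ we recover $\Hom(\bar\fg,\fg)$. For perfect $G$ we obtain $\Hom(\Delta,G)$, which contains Ghys's result. The germ is algebraic if $b_1(\Delta)\le1$ or if $\fg$ is the Lie algebra of a linear algebraic group (Corollary \ref{algebraic}); we do not know whether it is algebraic in the remaining cases.

The equations show that obstructions are the rule.

\begin{thmB}
The manifold $X$ has unobstructed deformations if and only if $h^{0,1}(X)\le 1$, or $G$ is nilpotent and $\Hom(\bar\fg,\fg)$ is smooth at $0$, or $G$ is perfect and $\Hom(\Delta,G)$ is smooth at the trivial representation.
\end{thmB}

The proofs depend on the Hodge theory of $X$, which we work out in all degrees.

\begin{thmC}
For every compact complex parallelisable manifold, $H^q(X,\ko_X)$ is a semisimple $G$-module whose multiplicities are explicit cohomology groups of $\Delta$. The Fr\"olicher spectral sequence of $X$ degenerates at $E_2$.
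\end{thmC}

The cohomology was known for nilpotent \cite{Sak76}, solvable \cite{Kas14} and reductive groups \cite{Akh97}. Degeneration was proved by Popovici, Stelzig and Ugarte \cite{PSUa} for nilpotent groups, and by Kasuya and Stelzig \cite{KaSt} for groups that are solvable or semisimple. We also decide when $X$ has a Hodge decomposition.

In Section \ref{parallel} we prove that the parallelisable deformations always form a smooth subspace of $\Kur(X)$. Section \ref{examples} contains examples.

\section{Complex parallelisable manifolds and their resonant algebra}\label{setup}

Let $X=\Gamma\backslash G$ be as above. We regard $\fg$ as the Lie algebra of left-invariant holomorphic vector fields. The left-invariant complex vector fields then form the direct sum $\fg\oplus\bar\fg$ of two commuting ideals. We fix a basis $Y_i$ of $\fg$ and write $\omega=\sum\omega^i\otimes Y_i$ for the holomorphic Maurer--Cartan form, so that $d\omega=-\frac12[\omega,\omega]$.

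Let $G=S\ltimes R$ be a Levi decomposition and $N\subset R$ the nilradical, with Lie algebras $\fs,\fr,\fn$. Recall that $[\fg,\fr]\subset\fn$. Since $S$ has no compact factors, we have the following classical facts \cite{Rag72,Win98}.
\begin{itemize}
\item The groups $\Gamma\cap R$ and $\Gamma\cap N$ are cocompact in $R$ and $N$, and the image $\Delta$ of $\Gamma$ in $S=G/R$ is a cocompact lattice.
\item (Borel density) In a finite-dimensional representation of the real Lie group $S$, every $\Delta$-stable subspace is $S$-stable.
\end{itemize}

A linear form $\lambda\in\fg^*$ vanishing on $\fs+\fn$ integrates to a holomorphic homomorphism $\lambda\colon G\to\IC$. The functions
\[\chi_\lambda=\exp(\bar\lambda-\lambda)\]
are exactly the unitary characters of $G$ that are trivial on $N$. We put
\[\Xi=\{\lambda\mid \chi_\lambda=1\text{ on }\Gamma\cap R\},\qquad \Xi_0=\{\lambda\mid\chi_\lambda=1\text{ on }\Gamma\}.\]
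Thus $\Xi$ is the character lattice of the compact torus $R/(\Gamma\cap R)N$. For $\lambda\in\Xi$ the restriction $\chi_\lambda|_\Gamma$ descends to a character $\psi_\lambda$ of $\Delta$. We call the elements of $\Xi_0$ \emph{resonant}; the condition means that $e^{\lambda(\gamma)}$ is real for all $\gamma\in\Gamma$.

Choose a Cartan subalgebra $\fc$ of the centraliser of $\fs$ in $\fr$. This centraliser maps onto the abelian algebra $\fr/\fn$, hence $\fr=\fc+\fn$. Let $\fr=\bigoplus\fr_\alpha$ be the decomposition into generalised weight spaces for $\fc$. Each $\fr_\alpha$ is $\fs$-stable, and $\fr_\alpha\subset\fn$ for $\alpha\neq0$. Each weight $\alpha$ vanishes on $\fc\cap\fn$, and we extend it to a linear form on $\fg$ vanishing on $\fs+\fn$. Consider the spaces of vector fields on $G$
\[\fu_\alpha=\{\tilde y:=\chi_\alpha^{-1}\bar y\mid y\in\fr_\alpha\},\qquad \fu=\bigoplus_\alpha\fu_\alpha.\]
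For solvable groups this twist by characters is the one used in \cite{Nak75,Kas14}.

\begin{lem}\label{shadow}
The space $\fu$ is a nilpotent Lie algebra graded by the weights. Both $\bar\fs$ and $\fg$ act on it by derivations preserving the grading, and $Y\in\fg$ acts on $\fu_\alpha$ by the scalar $\alpha(Y)$.
\end{lem}

\begin{proof}
For $x\in\fr_\alpha$, $y\in\fr_\beta$, $s\in\fs$ and $Y\in\fg$ the Leibniz rule gives
\[[\tilde x,\tilde y]=\chi_{\alpha+\beta}^{-1}\,\overline{[x,y]-\beta(x)y+\alpha(y)x},\qquad [\bar s,\tilde y]=\widetilde{[s,y]},\qquad [Y,\tilde y]=\beta(Y)\tilde y.\]
Since $\beta(x)=0$ unless $\alpha=0$, and $\alpha(y)=0$ unless $\beta=0$, the first bracket lies in $\fu_{\alpha+\beta}$.

It remains to see nilpotency. Let $\sigma(x)$ be the derivation of $\fr$ which equals $\alpha(x)$ on $\fr_\alpha$. Then $\fu$ is conjugate to $\fr$ with the bracket $[x,y]-\sigma(x)y+\sigma(y)x$, the nilshadow of $\fr$ \cite{AT70}. This bracket has values in $\fn$, and $x$ acts on $\fn$ by $\ad x-\sigma(x)$. The latter is nilpotent for $x\in\fc$ and for $x\in\fn$. It is therefore nilpotent for all $x$, by Lie's theorem for the solvable algebra $\ad\fr+\sigma(\fr)$. Now apply Engel's theorem.
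\end{proof}

\begin{defin}
Let $\mathfrak i\subset\fu$ be the ideal generated by $[\bar\fs,\fu]$ and by the spaces $\fu_\alpha$ with $\alpha\notin\Xi_0$. The \emph{resonant algebra} of $X$ is $\fl=\fu/\mathfrak i=\bigoplus\fl_\alpha$. The group $G$ acts on $\fl$ by automorphisms, multiplying $\fl_\alpha$ by $e^{\alpha}$. We write $Y\cdot x$ for the corresponding action of $\fg$.
\end{defin}

A cochain on $\fu$ has weight $\lambda$ if it vanishes on $\fu_{\alpha_1}\wedge\dots\wedge\fu_{\alpha_k}$ whenever $\sum\alpha_i\ne\lambda$. This gives a decomposition $H^k(\fu)=\bigoplus_\lambda H^k(\fu)_\lambda$ into $\bar\fs$-modules, that is, into antiholomorphic representations of $S$.

\begin{lem}\label{fiveterm}
The natural map $H^k(\fl)\to\bigoplus_{\lambda\in\Xi_0}H^k(\fu)_\lambda^{\bar\fs}$ is bijective for $k\le1$ and injective for $k=2$.
\end{lem}

\begin{proof}
Consider the exact sequence of graded $\bar\fs$-modules
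\[0\to H^1(\fl)\to H^1(\fu)\to(\mathfrak i/[\fu,\mathfrak i])^*\to H^2(\fl)\to H^2(\fu).\]
Taking the $\bar\fs$-invariants of resonant weight is an exact functor, and it does not change $H^*(\fl)$. It kills the middle term, because $\mathfrak i/[\fu,\mathfrak i]$ is spanned by the images of the generators of $\mathfrak i$.
\end{proof}

The vector fields in $\fg\oplus\bar\fs\oplus\fu$ trivialise the complexified tangent bundle of $G$. Extending by zero on $\fg\oplus\bar\fs$, we regard cochains on $\fu$ as $(0,k)$-forms on $G$. A cochain of weight $\lambda$ is then $\chi_\lambda$ times a left-invariant form. In particular, $\Lambda^*\fl^*$ consists of forms on $X$.

Let $K\subset S$ be a maximal compact subgroup and $D=S/K$. Let $\Omega^*$ be the algebra of $\Delta$-invariant complex differential forms on $D$; its cohomology is $H^*(\Delta,\IC)$. We define the differential graded algebra
\[\ka=\Omega^*\otimes\Lambda^*\fl^*,\]
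on which $\fg$ acts by derivations through the second factor. Pull-back along $G\to D$ and the exterior product give a homomorphism of graded algebras $j$ from $\ka$ to the differential forms on $X$. It satisfies
\begin{equation}\label{dj}
d\,j(x)=j(dx)+\sum_i\omega^i\wedge j(Y_i\cdot x).
\end{equation}
Indeed, this is clear on $\Omega^*$, and on $\fl^*$ it is dual to the brackets in Lemma \ref{shadow}. Taking the component of type $(0,*)$ we obtain a morphism of complexes
\[j^{0,*}\colon(\ka,d)\to(A^{0,*}(X),\delbar).\]

\section{Dolbeault cohomology}

We write $C^*(\cdot,\cdot)$ for Lie algebra cochains. The Dolbeault complex $A^{0,*}(X)$ is $C^*(\bar\fg,C^\infty(X))$, and $\fg$ acts on it through its action on functions. The de Rham double complex is $C^*(\fg\oplus\bar\fg,C^\infty(X))$. Since $H^{p,q}(X)=\Lambda^p\fg^*\otimes H^q(X,\ko_X)$ and $H^q(X,\Theta_X)=H^q(X,\ko_X)\otimes\fg$, it is enough to compute the cohomology of $\ko_X$.

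We first deal with the radical. For $\lambda\in\Xi$ consider the $G$-module
\[F_\lambda=\{f\in C^\infty(X)\mid f(xr)=\chi_\lambda(r)f(x)\text{ for all }r\in R\}.\]

\begin{lem}\label{radical}
The inclusion $\bigoplus_{\lambda\in\Xi}F_\lambda\subset C^\infty(X)$ induces an isomorphism on $H^*(\bar\fg,\cdot)$.
\end{lem}

\begin{proof}
By the Hochschild--Serre spectral sequence, a map of $\bar\fg$-modules induces an isomorphism in cohomology if it does so for some ideal of $\bar\fg$. We use this twice.

The complex $C^*(\bar\fn,C^\infty(X))$ is the fibrewise Dolbeault complex of $X\to X/N$, whose fibres are compact complex parallelisable nilmanifolds. Fix a hermitian metric on $\fn$. The fibrewise Laplacian preserves the left-invariant forms and their orthogonal complement. By Sakane's theorem \cite{Sak76} the former compute the cohomology of each fibre, so the Laplacian is invertible on the latter. Its inverse depends smoothly on the fibre \cite{KS60}. Hence $C^\infty(X/N)\subset C^\infty(X)$ induces an isomorphism on $H^*(\bar\fn,\cdot)$.

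The torus $R/(\Gamma\cap R)N$ acts on $X/N$, and the $F_\lambda$ are the Fourier components of $C^\infty(X/N)$. We have $C^*(\bar\fr,F_\lambda)=C^*(\bar\fr,\IC_{\bar\lambda})\otimes F_\lambda$, with differential $d_\lambda=d+\bar\lambda\wedge$ on the finite-dimensional first factor. For a fixed metric on $\fr$,
\[\square_\lambda=d_\lambda d_\lambda^*+d_\lambda^*d_\lambda=|\lambda|^2+O(|\lambda|+1).\]
So outside a finite subset of $\Xi$ the operators $d_\lambda^*\square_\lambda^{-1}$ are uniformly bounded contracting homotopies. They can be applied term by term to the Fourier series of a smooth form. Thus $\bigoplus F_\lambda\subset C^\infty(X/N)$ induces an isomorphism on $H^*(\bar\fr,\cdot)$.
\end{proof}

Next we treat the Levi factor; for trivial coefficients compare \cite{Akh97,KaSt}.

\begin{lem}\label{levi}
Let $E$ be a holomorphic and $W$ an antiholomorphic finite-dimensional representation of $S$, and let $M=F_\lambda\otimes E\otimes W$. Then $H^a(\bar\fs,M)$ is finite-dimensional, and restriction of cochains gives an isomorphism
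\[H^a(\Delta,E\otimes W\otimes\psi_\lambda^{-1})=H^a(\fs\oplus\bar\fs,K;M)\longrightarrow H^a(\bar\fs,M)^{\fs}.\]
If $E$ and $W$ are irreducible and $a=0$, this space vanishes unless $E$, $W$ and $\psi_\lambda$ are all trivial.
\end{lem}

\begin{proof}
Restriction to $S$ identifies $F_\lambda$ with the smooth functions satisfying $f(\delta s)=\psi_\lambda(\delta)^{-1}f(s)$ for $\delta\in\Delta$. So $C^*(\bar\fs,M)$ is the Dolbeault complex of a holomorphic vector bundle on $\Delta\backslash S$, which gives finite-dimensionality. The relative complex $C^*(\fs\oplus\bar\fs,K;M)$ is the complex of $\Delta$-equivariant forms on $D$ with values in $E\otimes W\otimes\psi_\lambda^{-1}$, which gives the first equality \cite[VII.2]{BW00}.

The ideal $\bar\fs$ is a complement to the complexified Lie algebra of $K$ in $\fs\oplus\bar\fs$. Hence restriction identifies the relative complex with $C^*(\bar\fs,M)^K$. By averaging, the cohomology of the latter is $H^*(\bar\fs,M)^K$. An element $Y+\bar Y$ of the Lie algebra of $K$ acts on $H^*(\bar\fs,M)$ as $Y$ does, because $\bar\fs$ acts trivially. These $Y$ span $\fs$, so the $K$-invariants are the $\fs$-invariants.

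Finally, a non-zero class in degree $0$ spans a $\Delta$-stable line in the irreducible representation $E\otimes W$ of the real group $S$. Borel density gives the last claim.
\end{proof}

\begin{theo}\label{dolbeault}
There is an isomorphism of $G$-modules
\[H^q(X,\ko_X)\cong\bigoplus_{a+b=q}\ \bigoplus_{\lambda\in\Xi}\ \bigoplus_E\ H^a\bigl(\Delta,E^*\otimes H^b(\fu)_\lambda\otimes\psi_\lambda^{-1}\bigr)\otimes E\otimes e^{-\lambda},\]
where $E$ runs through the irreducible holomorphic representations of $S$ and $G$ acts on the last two factors.
\end{theo}

\begin{proof}
The decomposition
\[C^*(\bar\fr,\IC_{\bar\lambda})=\chi_\lambda\,\Lambda^*\bar\fr^*=\bigoplus_\mu\chi_{\lambda-\mu}\,(\Lambda^*\fu^*)_\mu\]
is the decomposition into generalised eigenspaces of $\bar\fc$, with eigenvalues $\overline{\lambda-\mu}$. As $\bar\fc$ acts trivially on cohomology, only $\mu=\lambda$ contributes. Hence $H^b(\bar\fr,\IC_{\bar\lambda})=H^b(\fu)_\lambda$.

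Since $\bar\fg=\bar\fs\ltimes\bar\fr$, the complex $C^*(\bar\fg,F_\lambda)$ is the total complex of $C^*(\bar\fs,F_\lambda\otimes C^*(\bar\fr,\IC_{\bar\lambda}))$. By complete reducibility, the complex of $\bar\fs$-modules $C^*(\bar\fr,\IC_{\bar\lambda})$ is the direct sum of its cohomology and a contractible complex. Therefore
\[H^q(\bar\fg,F_\lambda)=\bigoplus_{a+b=q}H^a\bigl(\bar\fs,F_\lambda\otimes H^b(\fu)_\lambda\bigr).\]
The radical $\fr$ acts on this space by the character $-\lambda$, and the multiplicity of an irreducible $\fs$-module $E$ is given by Lemma \ref{levi} applied to $E^*$. We conclude with Lemma \ref{radical}.
\end{proof}

For deformation theory we need the following consequence. The dimension of $H^1(X,\ko_X)$ was first computed in \cite{Win98}.

\begin{cor}\label{model}
The map $H^k(\ka)\to H^k(X,\ko_X)$ induced by $j^{0,*}$ is bijective for $k\le1$ and injective for $k=2$. In particular,
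\[H^1(X,\ko_X)=H^1(\Delta,\IC)\oplus(\fl/[\fl,\fl])^*.\]
\end{cor}

\begin{proof}
In Theorem \ref{dolbeault} keep only trivial $E$, resonant $\lambda$, and the $\bar\fs$-invariants of $H^b(\fu)_\lambda$. This gives the direct summand
\[H^*(\Delta,\IC)\otimes\bigoplus_{\lambda\in\Xi_0}H^*(\fu)_\lambda^{\bar\fs}\ \subset\ H^*(X,\ko_X).\]
By construction it is embedded by multiplying the $(0,a)$-part of a form in $\Omega^a$ with a cocycle on $\fu$. In view of Lemma \ref{fiveterm} and the K\"unneth formula, it suffices to show that it contains all of $H^0$ and $H^1$.

For the terms with $a=0$ this is the last claim of Lemma \ref{levi}. The terms with $(a,b)=(1,0)$ have $\lambda=0$ and multiplicity $H^1(\Delta,E^*)$. This group vanishes for non-trivial irreducible holomorphic $E$ \cite[VII.6]{BW00}. Indeed, by Matsushima's formula and Wigner's lemma, a contributing unitary representation would have Casimir eigenvalue zero for $\bar\fs$ and non-zero for $\fs$, while unitarity makes these two numbers complex conjugate.
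\end{proof}

We say that $X$ has a \emph{Hodge decomposition} if the Hodge filtration and its conjugate satisfy $H^k(X,\IC)=\bigoplus_{p+q=k}\mathrm F^p\cap\bar{\mathrm F}^q$ for all $k$.

\begin{theo}\label{froelicher}
The Fr\"olicher spectral sequence of $X$ degenerates at $E_2$. Moreover, $X$ has a Hodge decomposition if and only if the subcomplex $\bigoplus_{\lambda\in\Xi_0}\chi_\lambda\,\Lambda^*(\fg\oplus\bar\fg)^*$ computes its de Rham cohomology.
\end{theo}

\begin{proof}
The module $\bigoplus F_\lambda$ is stable under conjugation. By Lemma \ref{radical} we may replace $C^\infty(X)$ by it without changing the spectral sequence from $E_1$ on, or the two filtrations in cohomology. The summand belonging to $\lambda$ is
\[C^*\bigl(\fs\oplus\bar\fs,\ F_\lambda\otimes C^*(\fr,\IC_{-\lambda})\otimes C^*(\bar\fr,\IC_{\bar\lambda})\bigr),\]
where $\fs$ and $\fr$ contribute to $\partial$, and $\bar\fs$ and $\bar\fr$ to $\delbar$. Split the two finite-dimensional complexes equivariantly into their cohomology and a contractible part. A contractible factor for $\bar\fr$ gives a summand with $E_1=0$, and a contractible factor for $\fr$ gives a summand with $E_2=0$. Up to shifts of the bidegree, we are left with double complexes $C^*(\fs\oplus\bar\fs,M)$, where $M=F_\lambda\otimes E\otimes W$ with $E$ and $W$ irreducible.

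The cohomology of $\fs$ with values in a non-trivial finite-dimensional irreducible module is zero. For such a double complex we therefore have
\begin{equation}\label{E2}
E_2^{p,q}=H^p(\fs,H^q(\bar\fs,M))=H^p(\fs)\otimes H^q(\bar\fs,M)^{\fs}.
\end{equation}
By Lemma \ref{levi}, every class in $E_2^{0,q}$ is represented by the $(0,q)$-part of a $d$-closed cochain. Classes in $H^p(\fs)$ are represented by $d$-closed scalar cochains of type $(p,0)$. Taking products, we see that all classes in $E_2$ are permanent cycles. This proves degeneration.

For $\lambda\in\Xi_0$ write $F_\lambda=\IC\chi_\lambda\oplus F'_\lambda$ with $F'_\lambda$ the orthogonal complement, and put $F'_\lambda=F_\lambda$ otherwise. The double complex belonging to $\IC\chi_\lambda$ is the tensor product $C^*(\fg,\IC_{-\lambda})\otimes C^*(\bar\fg,\IC_{\bar\lambda})$, which has a Hodge decomposition by the K\"unneth formula.

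It remains to show that, for $M'=F'_\lambda\otimes E\otimes W$, the complex $C^*(\fs\oplus\bar\fs,M')$ has no Hodge decomposition unless it is acyclic. Let $k$ be the lowest degree in which it has cohomology. Then $k>0$ by the last claim of Lemma \ref{levi}. Formula \eqref{E2} and degeneration pass to this direct summand and give $\mathrm F^1H^k=0$. The same argument for the conjugate module gives $\bar{\mathrm F}^1H^k=0$. Hence $\mathrm F^p\cap\bar{\mathrm F}^{k-p}=0$ for all $p$, although $H^k\ne0$.
\end{proof}

\section{Kuranishi theory}\label{kuranishi}

An almost complex structure near that of $X$ is given by a form $\Phi\in A^{0,1}(X)\otimes\fg$; its $(1,0)$-forms are spanned by the components of $\omega-\Phi$. Modulo the ideal generated by these components we have
\begin{equation}\label{MC}
d(\omega-\Phi)\equiv-\bigl(\delbar\Phi+\tfrac12\{\Phi,\Phi\}\bigr),
\end{equation}
where the Schouten bracket is
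\begin{equation}\label{schouten}
\{x\otimes Y,x'\otimes Y'\}=x\wedge x'\otimes[Y,Y']+x\wedge(Y\cdot x')\otimes Y'-(Y'\cdot x)\wedge x'\otimes Y.
\end{equation}
The structure is integrable if and only if the right hand side of \eqref{MC} vanishes.

By Kuranishi's theorem \cite{Kur62,Kur65} there is a deformation over a germ $\Kur(X)\subset H^1(X,\Theta_X)$, with Zariski tangent space $H^1(X,\Theta_X)$, from which every analytic or formal deformation of $X$ is induced. The differential of any inducing map is the Kodaira--Spencer map. Instead of solving Kuranishi's recursion, we will write down a family and show that it cannot be enlarged.

The group $G$ acts on the linear maps $T\colon\fl\to\fg$ by $(g\cdot T)(x)=\Ad(g)T(g^{-1}x)$.

\begin{defin}
Let $\kz$ be the germ at $(1,0)$ of the complex subspace of $\Hom(\Delta,G)\times(\fl^*\otimes\fg)$ defined by $\rho(\delta)\cdot T=T$ for all $\delta\in\Delta$ and
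\begin{equation}\label{RB}
[Tx,Ty]=T\bigl([x,y]+Tx\cdot y-Ty\cdot x\bigr)\qquad(x,y\in\fl).
\end{equation}
\end{defin}

Equation \eqref{RB} says that the graph of $T$ is a subalgebra of $\fl\rtimes\fg$; such maps are known as relative Rota--Baxter operators of weight one. In particular the equation is $G$-invariant. The Zariski tangent space of $\kz$ is
\[\Hom(\Delta,\fg)\oplus\Hom(\fl/[\fl,\fl],\fg)=H^1(\ka)\otimes\fg.\]

Since $\fg$ acts on $\ka$ by derivations commuting with $d$, formula \eqref{schouten} also makes $\ka\otimes\fg$ a differential graded Lie algebra. For $a=\sum a^i\otimes Y_i\in\ka^1\otimes\fg$ we put
\[\kappa(a)=da+\tfrac12\{a,a\}=da+\tfrac12[a,a]+\sum_{i,k}a^i\wedge(Y_i\cdot a^k)\otimes Y_k,\qquad\theta_a=\omega-j(a).\]
From $d\omega=-\frac12[\omega,\omega]$ and \eqref{dj}, replacing $\omega$ by $j(a)$, we obtain the basic identity
\begin{equation}\label{key}
d\theta_a\equiv-j(\kappa(a))\quad\text{modulo the components of }\theta_a.
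\end{equation}
Regard $j(a)^{1,0}$ as a function with values in $\mathrm{End}(\fg)$. For small $a$ we then have
\begin{equation}\label{beltrami}
\theta_a=(1-j(a)^{1,0})(\omega-\Phi_a),\qquad\Phi_a=(1-j(a)^{1,0})^{-1}j(a)^{0,1}.
\end{equation}
So every small solution of $\kappa(a)=0$ defines a complex structure.

Write $a=A+\varphi$, with $A\in\Omega^1\otimes\fg$ and $\varphi$ a $\Delta$-invariant function on $D$ with values in $\fl^*\otimes\fg$. The three components of the equation $\kappa(a)=0$ are
\begin{equation}\label{three}
dA+\tfrac12[A,A]=0,\qquad d_D\varphi+A\cdot\varphi=0,\qquad\varphi\text{ satisfies \eqref{RB} at each point},
\end{equation}
where $d_D$ is the exterior derivative on $D$.

To obtain solutions from points of $\kz$, choose $f\in C_c^\infty(D)$ with $\sum_{\delta\in\Delta} f(\delta^{-1}p)=1$ for all $p$. Let $U\subset D$ be a relatively compact open set with $\Delta U=D$. For $p\in U$ and $\rho$ near the trivial representation, the equation
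\[\sum_{\delta\in\Delta}f(\delta^{-1}p)\log\bigl(u^{-1}\rho(\delta)\bigr)=0\]
involves a fixed finite set of elements $\delta$. By the implicit function theorem it has a unique solution $u=u_\rho(p)\in G$ near $1$, smooth in $p$ and holomorphic in $\rho$. By uniqueness, $u_\rho(\delta p)=\rho(\delta)u_\rho(p)$ whenever $p,\delta p\in U$, and this formula extends $u_\rho$ to $D$. For $z=(\rho,T)\in\kz$ the element
\begin{equation}\label{family}
a_z=u_\rho^{-1}du_\rho+u_\rho^{-1}\cdot T
\end{equation}
is $\Delta$-invariant and satisfies \eqref{three}. We denote by $X_z$ the complex manifold whose $(1,0)$-forms are spanned by the components of $\omega-j(a_z)$.

This construction is holomorphic in $z$. It applies equally to points of $\kz$ with values in a local Artin algebra $(B,\fm_B)$, for which $\rho$ and $u_\rho$ take values in $\exp(\fg\otimes\fm_B)$. The next lemma compares obstructions. Its last step is the usual passage from flat connections to representations, as in \cite{GM88}.

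\begin{lem}\label{lifting}
Let $B'\to B$ be a surjection of local Artin $\IC$-algebras whose kernel $\mathfrak j$ is annihilated by $\fm_{B'}$, and let $z\in\kz(B)$. If the deformation $X_z$ extends to $B'$, then $z$ lifts to $\kz(B')$.
\end{lem}

\begin{proof}
Lift $a_z$ to some $a\in\ka^1\otimes\fg\otimes\fm_{B'}$. Then $\kappa(a)$ has coefficients in $\mathfrak j$, and it is closed by the Bianchi identity $d\kappa(a)+\{a,\kappa(a)\}=0$. Since $\fm_{B'}\mathfrak j=0$, comparing \eqref{MC}, \eqref{key} and \eqref{beltrami} gives
\[\delbar\Phi_a+\tfrac12\{\Phi_a,\Phi_a\}=j^{0,*}(\kappa(a)).\]
The class of the left hand side in $H^2(X,\Theta_X)\otimes\mathfrak j$ is the obstruction to extending $X_z$, so it vanishes. By Corollary \ref{model} we have $\kappa(a)=db$ for some $b\in\ka^1\otimes\fg\otimes\mathfrak j$. Then $a-b=A+\varphi$ lifts $a_z$ and satisfies \eqref{three}.

As $D$ is simply connected, $A=u^{-1}du$ for a map $u\colon D\to\exp(\fg\otimes\fm_{B'})$, which we can choose to lift $u_\rho$. The invariance of $A$ gives a representation $\rho'$ with $u(\delta p)=\rho'(\delta)u(p)$. By \eqref{three}, the function $T'=u\cdot\varphi$ is constant and satisfies \eqref{RB}. It is fixed by $\rho'(\Delta)$ because $\varphi$ is invariant. Thus $(\rho',T')$ lifts $z$.
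\end{proof}

\begin{theo}\label{main}
For every compact complex parallelisable manifold $X$, the germs of complex spaces $\Kur(X)$ and $\kz$ are isomorphic. The fibres of the Kuranishi family are the manifolds $X_z$ defined by \eqref{family}.
\end{theo}

\begin{proof}
The derivative of $a_z$ in a tangent direction $(\dot\rho,\dot T)$ is $d\dot u+\dot T$, where the closed form $d\dot u$ has periods $\dot\rho$. So the Kodaira--Spencer map of our family is the map $H^1(\ka)\otimes\fg\to H^1(X,\Theta_X)$ induced by $j^{0,*}$. It is bijective by Corollary \ref{model}.

Let $(P,\fm)$ be the ring of formal power series in coordinates $t_i$ on $H^1(X,\Theta_X)$, and write $\hat\ko_{\Kur(X)}=P/I$. A homomorphism $P/I\to\hat\ko_\kz$ inducing our formal family is bijective on cotangent spaces. Hence $\hat\ko_\kz=P/J$ with $I\subset J\subset\fm^2$. For $k\ge2$ put
\[J_k=J+\fm^k,\qquad B=P/J_k,\qquad B'=P/(I+\fm J_k).\]
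The deformation over $B$ extends to $B'$, because $B'$ is a quotient of $P/I$. By Lemma \ref{lifting} the projection $P/J\to B$ lifts to a homomorphism $P/J\to B'$. This has the form $t_i\mapsto t_i+\varepsilon_i$ with $\varepsilon_i\in J_k$. For $h\in J\subset\fm^2$ we find $0=h(t+\varepsilon)=h(t)$ in $B'$. Therefore $J\subset I+\fm J+\fm^{k+1}$ for all $k$. Krull's intersection theorem and Nakayama's lemma give $J=I$.

Analytic germs with isomorphic completed local rings are isomorphic \cite{Art68}, which proves the first claim. A holomorphic map $\kz_{\mathrm{red}}\to\Kur(X)_{\mathrm{red}}$ inducing the family $(X_z)$ is injective on Zariski tangent spaces, hence an embedding. Source and target are isomorphic, and a surjective endomorphism of a noetherian ring is bijective. So this map is an isomorphism, which proves the second claim.
\end{proof}

\begin{rem}
For $T=0$ the manifold $X_z$ is the quotient of $G$ by the action $g\mapsto\gamma g\rho(\gamma)^{-1}$, as in \cite{Ghy95}. Indeed, let $o\in D$ be the base point. The map $g\mapsto g\,u_\rho(go)^{-1}$ intertwines the two actions and pulls $\omega$ back to $\Ad(u_\rho)\theta_{a_z}$. It is bijective, since the preimages of $h$ correspond to the fixed points of the contraction $p\mapsto hu_\rho(p)o$ of $D$ (compare \cite{GK17}).
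\end{rem}

From now on we fix homogeneous elements $x_1,\dots,x_m\in\fl$ that give a basis of $\fl/[\fl,\fl]$, and elements $\delta_1,\dots,\delta_b\in\Delta$ that give a basis of $H_1(\Delta,\IC)$. Then $h^{0,1}(X)=b+m$. The map
\begin{equation}\label{coordinates}
\kz\to\fg^{b+m},\qquad(\rho,T)\mapsto(\log\rho(\delta_i),Tx_k)
\end{equation}
is bijective on tangent spaces, hence an embedding. By Kazhdan's property (T), $b=0$ if $S$ has no factor $\SL_2(\IC)$.

\begin{cor}\label{algebraic}
The germ $\Kur(X)$ is algebraic if $b\le1$ or if $\fg$ is the Lie algebra of a linear algebraic group. If $b=0$ and $\fl$ is $\nu$-step nilpotent, it is cut out in $\fg^m$ by polynomials of degree at most $\nu+1$.
\end{cor}

\begin{proof}
If $b=0$, the germ of $\Hom(\Delta,G)$ is a reduced point. If $b=1$, it contains the smooth germ $\Hom(\IZ,G)$ with the same tangent space, so the two coincide. For small $Y\in\fg$ the equations $\exp(Y)\cdot T=T$ and $Y\cdot T=0$ differ by an invertible operator. In both cases $\kz$ is therefore defined by equations of degree at most two.

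Suppose that $\fg$ belongs to a connected linear algebraic group $G'$. After a finite covering, its reductive part is the product of $S$ and a torus, and the $e^\alpha$ are algebraic characters of $G'$. The germ $\kz$ depends only on a neighbourhood of $1\in G$. Replacing $G$ by $G'$ makes its equations algebraic.

For the last claim, extend the $x_i$ to a basis of $\fl$ by brackets $[x_i,y]$ of length at most $\nu$, with $y$ an earlier basis element. For $x\in\fl_\alpha$ and $y\in\fl_\beta$, equation \eqref{RB} reads
\[T[x,y]=[Tx,Ty]-\beta(Tx)Ty+\alpha(Ty)Tx.\]
This expresses the value of $T$ on a basis element of length $k$ as a polynomial of degree at most $k$ in the $Tx_i$. The remaining equations with $x=x_i$ have degree at most $\nu+1$. Together these equations say that the elements $x_i+Tx_i$ normalise the graph of $T$. Since the normaliser is a subalgebra, induction on the length shows that it contains the whole graph. So they imply all of \eqref{RB}.
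\end{proof}

For nilpotent $G$ we have $\fl=\bar\fg$ with trivial action, and $\kz=\Hom(\bar\fg,\fg)$. The terms of degree $\nu+1$ then vanish, in agreement with the bound $\nu$ of \cite{Rol11}.

In general, the weight zero part of $H^1(\fl)$ is $H^1(\bar\fr)^{\bar\fs}=(\bar\fg/[\bar\fg,\bar\fg])^*$, and every weight is a character of $\fg$. It follows that $\fl=0$ if and only if $G$ is perfect, and that otherwise some $x_i$ has weight zero.

\begin{theo}\label{smooth}
The germ $\Kur(X)$ is smooth if and only if one of the following holds:
\begin{enumerate}
\item $h^{0,1}(X)\le1$;
\item $G$ is nilpotent and $\Hom(\bar\fg,\fg)$ is smooth at $0$;
\item $G$ is perfect and $\Hom(\Delta,G)$ is smooth at the trivial representation.
\end{enumerate}
\end{theo}

\begin{proof}
The germ is smooth if and only if \eqref{coordinates} is onto a neighbourhood of $0$. This holds in case (1): if $(b,m)=(0,1)$, then $\fl=\IC$ has weight zero and \eqref{RB} is empty, and if $(b,m)=(1,0)$, we use a surjection $\Delta\to\IZ$. Cases (2) and (3) follow from Theorem \ref{main}.

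Conversely, assume that all small values of $\log\rho(\delta_i)$ and $Tx_k$ occur. Suppose that a generator $y$ has weight $\alpha\ne0$. Choose a generator $x$ of weight zero, a small $Y\in\fg$ with $\alpha(Y)\neq0$, and a solution with $Tx=Ty=Y$. The graph of $T$ is a subalgebra of $\fl\rtimes\fg$ which meets $\fl$ in $\ker T$. Hence the operator $L=\ad(x+Y)$ preserves $\fl_\alpha\cap\ker T$, and
\[Ly=[x+Y,y+Y]\in\fl_\alpha\cap\ker T.\]
On $\fl_\alpha$ the operator $L=\alpha(Y)+\ad x$ is invertible, as $\ad x$ is nilpotent. Thus $y\in\ker T$, a contradiction. So $\fg$ acts trivially on $\fl$, and the solutions of \eqref{RB} are the Lie algebra homomorphisms.

If $m=0$, we are in case (3). Let $m\ge1$. If also $b\ge1$, then $\fs\ne0$, and we can prescribe non-commuting values for $\log\rho(\delta_1)$ and $Tx_1$. This contradicts $\rho(\delta_1)\cdot T=T$, so $b=0$. If $m=1$, we are in case (1). If $m\ge2$, any two small elements $Y,Y'\in\fg$ lie in a homomorphic image of $\fl$. Then $(\ad Y)^\nu Y'=0$, where $\nu$ is the nilpotency index of $\fl$. By Engel's theorem $\fg$ is nilpotent, and we are in case (2).
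\end{proof}

By \cite{PRW24}, the Lie algebras in (2) are those that are free in a variety of Lie algebras and satisfy a reality condition. For perfect $G$, condition (3) holds if $\Delta$ maps onto a free group of rank $b$. It fails if there are $c,c'\in H^1(\Delta,\IC)$ with $c\cup c'\ne0$, since $c\otimes Y+c'\otimes Y'$ has second order obstruction $(c\cup c')\otimes[Y,Y']$.

\section{Deformations that stay parallelisable}\label{parallel}

For nilmanifolds, the parallelisable deformations were shown in \cite{Rol11} to be unobstructed and tangent to $H^1(X,\ko_X)\otimes\mathfrak z$, where $\mathfrak z$ is the centre of $\fg$. Their Lie algebra does not change \cite{PSUb}. In general the relevant tangent space is
\[H^1(X,\Theta_X)^G=\Hom(\Delta,\mathfrak z)\oplus\Hom_\fg(\fl/[\fl,\fl],\fg).\]

\begin{theo}\label{stay}
The points of $\Kur(X)$ with complex parallelisable fibre form a smooth germ with tangent space $H^1(X,\Theta_X)^G$. In $\kz$ it consists of the pairs $(\exp c,T)$ with $(c,T)\in H^1(X,\Theta_X)^G$. All these fibres are quotients of the same group $G$.
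\end{theo}

\begin{proof}
Let $(c,T)$ be $G$-invariant. For homogeneous $x$ the vector $Tx$ spans an ideal of $\fg$ of dimension at most one. Any two such ideals commute, so the image of $T$ is abelian. Since $T[x,y]=0$ and $T(Tx\cdot y)=[Tx,Ty]=0$, equation \eqref{RB} holds and $z=(\exp c,T)\in\kz$.

Here $j(a_z)=A+\tau$, where $A$ is closed with values in $\mathfrak z$ and $\tau=j(T)$. By \eqref{dj} and the invariance of $T$ we have $d\tau=-[\omega,\tau]$. So $\theta=\omega-A-\tau$ satisfies
\[d\theta=-\tfrac12[\omega,\omega]+[\omega,\tau]=-\tfrac12[\theta,\theta].\]
Thus $\theta$ is a holomorphic coframe on $X_z$ with the structure constants of $\fg$. We have found a smooth germ $\mathcal P\subset\kz$ of parallelisable fibres, with tangent space $H^1(X,\Theta_X)^G$.

Let $\mathcal Q\supset\mathcal P$ be the reduced analytic germ on which $h^0(X_z,\Theta_{X_z})$ takes its maximal value $\dim\fg$. It contains all parallelisable fibres. By Grauert's base change theorem, every $Y\in\fg$ extends to a vertical vector field on the family over $\mathcal Q$. The obstruction to extending $Y$ to a first order deformation $\mu$ is $Y\cdot\mu\in H^1(X,\Theta_X)$. Hence the Zariski tangent space of $\mathcal Q$ lies in $H^1(X,\Theta_X)^G$, and $\mathcal Q=\mathcal P$.
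\end{proof}

\begin{cor}
If $X$ is not a torus and $H^1(X,\ko_X)\ne0$, then $X$ has arbitrarily small deformations that are not complex parallelisable.
\end{cor}

\begin{proof}
Let $Y\in\fg$ be small and not central. If $b>0$, take $T=0$ and $\rho=\exp(cY)$ for a surjection $c\colon\Delta\to\IZ$. Otherwise $\fl\ne0$, and we take $\rho=1$ and $T=\beta\otimes Y$ with $0\ne\beta\in H^1(\fl)$ of weight zero. These points of $\kz$ do not lie in $\mathcal P$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Nakamura's threefolds}
Let $\fg$ have basis $Y_0,Y_+,Y_-$ with $[Y_0,Y_\pm]=\pm Y_\pm$ and $[Y_+,Y_-]=0$. Then $\fu$ is abelian with weights $0,\pm\alpha$, where $\alpha(Y_0)=1$. If $e^\alpha$ is not real on $\Gamma$, then $\fl=\IC$ and $\Kur(X)$ is smooth of dimension $3$.

Otherwise $\fl=\fu$. Let $v,p,q\in\fg$ be the values of $T$ on basis vectors of weight $0,\alpha,-\alpha$. Equation \eqref{RB} becomes
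\[[v,p]=v_0p,\qquad[v,q]=-v_0q,\qquad[p,q]=-p_0q-q_0p.\]
In coordinates, $\Kur(X)\subset\IC^9$ is defined by
\begin{gather*}
v_0p_0=v_+p_0=2v_0p_--v_-p_0=0,\\
v_0q_0=v_-q_0=2v_0q_+-v_+q_0=0,\\
p_0q_0=p_0q_+=p_-q_0=0.
\end{gather*}
These are the two kinds of behaviour found in \cite{Nak75}. In the second case the parallelisable deformations form the plane with coordinates $p_+,q_-$, although $\fg$ has trivial centre.

\subsection{Non-solvable fourfolds}
Let $G=\SL_2(\IC)\times\IC$, so that $\fg\cong\mathfrak{gl}_2$, and let $\Gamma$ be any cocompact lattice. Then $X$ is an elliptic bundle over $\Delta\backslash\SL_2(\IC)$ and $\fl=\IC$. So $\Kur(X)$ is the germ of pairs $(\rho,Y)\in\Hom(\Delta,G)\times\fg$ such that $\rho(\Delta)$ centralises $Y$.

If $b_1(\Delta)=0$, it is smooth of dimension $4$. If $b_1(\Delta)=1$, it is the singular germ of pairs of commuting $2\times2$ matrices, although both the base and the fibre of $X$ are unobstructed.

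\subsection{An arithmetic example}
Let $\mathfrak o$ be an order in a quaternion division algebra over an imaginary quadratic field. Its group $\Delta$ of units of norm one is a cocompact lattice in $\SL_2(\IC)$, and $\Gamma=\Delta\ltimes\mathfrak o$ is a cocompact lattice in the perfect group $G=\SL_2(\IC)\ltimes M_2(\IC)$. Hence $\Kur(X)$ is the germ of $\Hom(\Delta,G)$ at the trivial representation. Since $\mathfrak z=0$ and $\fl=0$, the central fibre is the only parallelisable one.

If $V$ is the standard representation of $\SL_2(\IC)$, then $H^1(\fu)=\bar V\oplus\bar V$. By Theorem \ref{dolbeault}, the space $H^2(X,\ko_X)$ contains the summand $H^1(\Delta,V\otimes\bar V)^{\oplus2}\otimes V$. So the Hodge numbers of $X$ involve automorphic forms of higher weight, but by Theorem \ref{main} these impose no further conditions on its deformations.

\end{document}
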